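\documentclass{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[The threshold of noise-induced chaos]{Sharp estimates for stationary and quasi-stationary densities and the threshold of noise-induced chaos}
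\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a piecewise expanding map, modified arbitrarily on an interval of radius $\delta$ and perturbed by additive noise of amplitude $\sigma$. We bound the $BV$ and $L^1$ distances between its stationary and quasi-stationary densities for all small $\sigma$ and $\delta$, show that the bounds have the right order, and locate the amplitude at which the approximation sets in. As an application, for every $a$ near $4$ the logistic map $ax(1-x)$ has a positive Lyapunov exponent when $(3/(8\pi^2)+o(1))(4-a)^2\le\sigma\le(4-a)/40$. The constant $3/(8\pi^2)$ is optimal.
\end{abstract}

\maketitle

\section{Introduction and motivation}

A one-dimensional map may expand on most of its phase space and still send almost every orbit to a small periodic sink. Weak bounded noise leaves a trapping region around the sink. Stronger noise destroys this region, and at a still larger amplitude the Lyapunov exponent may become positive. These three regimes have been observed numerically for the logistic map with $a=3.83$ \cite{MH,SDLR}. Bassols-Cornudella and Lamb \cite{BL} attribute the last transition to a drop in the time spent near the sink.

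Tenaglia \cite{T} studied the following model. A piecewise expanding map $f$, with $\lambda=\inf|f'|>1$, is replaced by a map $g$ on a hole $H=B_\delta(x_0)$, and uniform noise of amplitude $\sigma$ is added. Let $\rho$ be the stationary density, and $q$ the quasi-stationary density of the chain killed in $H$. Assume that $\rho$ is unique, and that orbits leaving $H$ avoid the singularities of $f$ during the time $k\le|\log\delta|$ they need to come back. Then \cite[Theorem 2.2]{T} gives $\|\rho-q\|_{BV}=O(\delta+\delta/\sigma)$ as $\delta,\delta/\sigma\to0$ when $x_0$ is fixed. For other $x_0$ it gives $\rho=(u+W)/(1+\|W\|_{L^1})$, with
\begin{equation}\label{old}
\|u-q\|_{BV}=O\Big(\delta k+\frac{\delta}{\sigma\lambda^k}\Big),\qquad \|W\|_{BV}=O\Big(\frac{\delta k}{\sigma}\Big)\qquad\text{as }\delta,\frac{\delta}{\sigma\lambda^k}\to0 .
\end{equation}
Positivity of the Lyapunov exponent follows. In both regimes the noise is much stronger than what is needed to destroy the trapping region.

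In this paper we remove these restrictions and reach the transition itself. Our results are as follows.
\begin{itemize}
\item Visits to $H$ come in clusters, of mean size $T$ and mean duration $D$. For all small $\sigma,\delta$, every Borel map $g$ and every stationary density,
\[
\|\rho-q\|_{BV}\le C\,\frac{\min\{1,\delta T\}}{\sigma},\qquad \|\rho-q\|_{L^1}\le C\min\{1,\delta D\}.
\]
Under natural conditions both inequalities can be reversed. Neither uniqueness nor the assumption on singularities is needed. In \eqref{old}, the term $\delta k$ in the first estimate and the factor $k$ in the second can be deleted (Theorem \ref{main}).
\item $T$ is bounded when $\sigma\ge(1+\eps)\delta$, whatever $g$ is. For Lipschitz maps and $\sigma$ of order $\delta$, it is bounded when $\sigma\ge\sigma_*+\eps\delta$, where $\sigma_*$ is the amplitude at which the last small trapping region disappears. Both ranges are optimal (Theorem \ref{range}).
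\item In the latter setting, with a non-flat critical point, the exponent is positive once $\sigma-\sigma_*\ge C\delta\log|\log\delta|/|\log\delta|$. An example shows that it can stay negative on a window of this order (Theorem \ref{chaos}).
\item It is suggested in \cite{T} that the same mechanism acts in the logistic family. We prove this for all parameters near $4$, with the sharp uniform noise threshold (Theorem \ref{logistic}).
\end{itemize}
We do not treat the particular value $a=3.83$. Also, when $\sigma\ll\delta$ the first inequality above need not be an equivalence. The exact order is then given, less explicitly, by Proposition \ref{identity}.

The proof in \cite{T} inverts $I-\mathcal T$ for an operator $\mathcal T$ that depends on $g$, and this inverse blows up near the transition. We use instead the chain that restarts from $q$ whenever it enters $H$. It does not depend on $g$, and it mixes at a uniform rate. Restarted chains were used by Ferrari, Kesten, Mart\'inez and Picco \cite{FKMP} to construct quasi-stationary distributions, and by Barbour and Pollett \cite{BP} to approximate them on countable spaces. Our spectral estimates follow the usual arguments for noise \cite{BaY,KL1} and for holes \cite{LM}. The effect of short returns on escape rates is familiar from \cite{KL2}.

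Escape times near the loss of a trapping region were studied by Zmarrou and Homburg \cite{ZH} and by Olic\'on-M\'endez \cite{O}. Their very fast growth is the effect behind our example. Noise levels that guarantee a positive exponent were found by Lian and Stenlund \cite{LS} and by Blumenthal and Yang \cite{BY}. Those papers concern circle maps with very large expansion, and \cite{BY} obtains nearly the optimal power of the expansion. Stochastic stability theorems for unimodal maps, such as \cite{BV,S}, start from a map with an expanding critical orbit and let the noise tend to zero. Theorem \ref{logistic} makes no assumption on the critical orbit, and the noise may be much smaller than the distance to the parameter $4$.

\section{Statement of the results}

\subsection{Hypotheses and main result}
Let $X$ be $\mathbb R/\mathbb Z$ or $[0,1]$. We write $|A|$ for Lebesgue measure and $\|\phi\|_{BV}=\|\phi\|_{1}+\Var_X\phi$, so that $\|\phi\|_\infty\le\|\phi\|_{BV}$. Functions that agree almost everywhere are identified, and $BV_0$ is the subspace of functions with zero integral. Let $f\colon X\to X$ be continuous and piecewise $C^2$, with $\lambda=\inf|f'|>1$ and transfer operator $\cL$. We keep only the first two of the four hypotheses of \cite{T}.

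\begin{hypothesis}\label{H1}
No turning point of $f$ is periodic, and $\|\cL^n\|_{BV_0\to BV_0}\le C\theta^n$ for some $C$ and $\theta<1$.
\end{hypothesis}

Thus $f$ has a unique invariant density $\rho_0\in BV$. Let $H=B_\delta(x_0)$, let $g\colon H\to X$ be any Borel map, and let $f_\delta$ equal $g$ on $H$ and $f$ elsewhere.

\begin{hypothesis}\label{H2}
There is an interval $J\subset X$, possibly the whole circle, that contains $f(J)+[-\sigma,\sigma]$ and $f_\delta(J)+[-\sigma,\sigma]$.
\end{hypothesis}

Shrinking $H$ if necessary, we assume $H\subset J$. Densities on $J$ are extended by zero to $X$. We study the Markov chain on $J$ given by
\[
X_{n+1}=f_\delta(X_n)+\omega_n,\qquad \omega_n\text{ independent and uniform on }[-\sigma,\sigma].
\]
Let $\cP$ be its annealed transfer operator, and let $\cR\phi=\cP(\one_{J\setminus H}\phi)$. A stationary density is a probability density with $\cP\rho=\rho$, and at least one exists. The quasi-stationary density $q$ is the normalized leading eigenfunction of $\cR$; see Section \ref{prelim}.

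Fix $\lambda_1\in(1,\lambda)$ and $K\ge1$. The positive constants $c,C$, and the meaning of ``small'', depend only on $f,\lambda_1,K$. In particular they do not depend on $x_0$, $g$ or $J$. We write $A\asymp B$ for $cB\le A\le CB$.

\begin{definition}\label{cluster}
Let $N=\lceil C_0|\log\sigma|\rceil$, where $C_0\ge1$ is the constant fixed in \eqref{v}. Let $X_0$ be uniform on $H$, and let $0=t_0<t_1<\cdots$ be the times of the visits to $H$, with $t_i=\infty$ if there is no such visit. Let $S$ be the least $i\ge1$ with $t_i-t_{i-1}>N$. The \emph{mean size} and \emph{mean duration} of a cluster are
\[
T=\E S,\qquad D=\E(t_{S-1}+N).
\]
They may be infinite, and $\max\{T,N\}\le D\le NT$.
\end{definition}

\begin{definition}
An integer $k\ge1$ is a \emph{gap} if, from each point of $H$, the chain almost surely does not return to $H$ before time $k$. Thus $1$ is always a gap. We put $\Lambda=\lambda_1^{k-1}$.

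Write $f^j_\omega$ for the random iterates of the unmodified map. The gap is \emph{smooth} if $g(H)+[-\sigma,\sigma]$ lies in an interval $I\subset J$ such that $f$ is differentiable on $f^j_\omega(I)$ for all $\omega$ and $0\le j\le k-2$. In that case we take instead $\Lambda=\inf_{\omega}\inf_I|(f^{k-1}_\omega)'|\ge\lambda^{k-1}$.
\end{definition}

Finally, let $\kappa$ be the norm of $\phi\mapsto\cP(\one_H\phi)$ on $BV$. By \eqref{smooth} below, $\kappa\le4\delta/\sigma$. Here is our main result.

\begin{theorem}\label{main}
Assume Hypotheses \ref{H1} and \ref{H2}, let $\sigma,\delta$ be small, and let $\rho$ be any stationary density.
\begin{enumerate}
\item We have
\[
\|\rho-q\|_{BV}\le C\,\frac{\min\{1,\delta T\}}{\sigma},\qquad \|\rho-q\|_{1}\le C\min\{1,\delta D\}.
\]
If $\delta D\le c$, the stationary density is unique.
\item Suppose that $\operatorname{diam}g(H)\le K\delta$ and that $q\ge1/K$ on $H$. Then
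\begin{align*}
\|\rho-q\|_{BV}&\asymp\min\{1,\delta T\}/\sigma&&\text{if }\sigma\ge\delta/K,\\
\|\rho-q\|_{1}&\asymp\min\{1,\delta D\}&&\text{if }\sigma\ge\delta^K.
\end{align*}
For a $C^2$ expanding circle map $f$ and $K$ large, the condition on $q$ always holds.
\item Let $k$ be a gap with $\kappa\le c\Lambda$. Then $\rho$ is unique and $\|\rho-q\|_{BV}\le C\kappa$. Moreover $\rho=(u+W)/(1+\|W\|_1)$, where $u$ is a probability density, $W\ge0$ vanishes on $H$, and
\[
\|u-q\|_{BV}\le C(\delta+\kappa/\Lambda),\qquad\|W\|_1\le Ck\delta,\qquad\|W\|_{BV}\le C(\kappa+k\delta).
\]
\end{enumerate}
\end{theorem}

Under the hypotheses of \cite{T} the gap is smooth. For $k\ge2$, an interval of length $2\sigma$ is then stretched by $\lambda^{k-2}$ without meeting $H$, so $\sigma\lambda^k\le C$. Item 3 therefore improves \eqref{old} to
\[
\|u-q\|_{BV}\le \frac{C\delta}{\sigma\lambda^k},\qquad\|W\|_{BV}\le\frac{C\delta}{\sigma}.
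\]
When $g$ has a quadratic critical point, item 3 applies down to $\sigma=C\delta/\Lambda^2$; see Remark \ref{quadratic}.

\subsection{The range of the approximation}
An \emph{$s$-trap} is a nonempty Borel set $A\subset J$ with $|A|\le\sqrt\delta$ and $f_\delta(A)+(-s,s)\subset A$. Let $\sigma_*$ be the supremum of the $s>0$ for which an $s$-trap exists, or $0$ if there are none.

\begin{theorem}\label{range}
Assume Hypotheses \ref{H1} and \ref{H2}. Let $\sigma,\delta$ be small, with $\sigma\ge\delta^K$, and let $0<\eps\le1/2$.
\begin{enumerate}
\item If there is a gap with $\kappa\le c\Lambda$, in particular if $\sigma\ge C\delta/\Lambda$, then $T\le2$.
\item If $\sigma\ge(1+\eps)\delta$ and $\delta$ is small in terms of $\eps$, then $T\le C_\eps$.
\item If $f_\delta$ is $K$-Lipschitz and $\sigma\ge\sigma_*+\eps\delta$, then, uniformly in $\eps$,
\[
\log T\le C\eps^{-1}|\log\eps|\,\log(2+\delta/\sigma).
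\]
\item If a $\sigma$-trap exists, in particular if $\sigma<\sigma_*$, then some stationary density satisfies $\|\rho-q\|_1\ge2-C\sqrt\delta$.
\end{enumerate}
\end{theorem}

Whenever $T$ stays bounded in this theorem, $\rho$ is unique for small $\delta$, and
\[
\|\rho-q\|_{BV}=O(\delta/\sigma),\qquad\|\rho-q\|_1=O(\delta|\log\sigma|).
\]
These are the exact orders under the conditions of Theorem \ref{main}(2). The range in item 2 cannot be enlarged: if $\sigma<\delta$ and $g=x_0$ on $B_\sigma(x_0)$, this ball is a $\sigma$-trap. The dependence on $\eps$ in item 3 is optimal by \eqref{Tlower}.

\section{Applications: transition to chaos}

The Lyapunov exponent of a stationary density is $\xi=\int\log|f_\delta'|\,\rho\,dx$. Put
\[
\xi_0=\int\log|f'|\,\rho_0\,dx>0,\qquad\eps_\delta=\frac{\log|\log\delta|}{|\log\delta|}.
\]

\begin{theorem}\label{chaos}
In the setting of Theorem \ref{range}, let $g$ be piecewise $C^1$ with $|g'(x)|\ge|x-x_0|^K$. Then every stationary density satisfies
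\begin{equation}\label{lyap}
\xi\ge\xi_0-C\big(\sigma|\log\sigma|+T\delta|\log\delta|\big).
\end{equation}
Moreover:
\begin{enumerate}
\item If $f_\delta$ is $K$-Lipschitz, $\sigma\ge\delta/K$ and $\sigma\ge\sigma_*+C\eps_\delta\delta$, then $\rho$ is unique and $\xi>0$. In this range $\liminf\xi\ge\xi_0$ as $\sigma,\delta\to0$.
\item There is a uniformly Lipschitz family of such maps, with $\sigma_*=\delta/8$, for which every stationary density has $\xi<0$ when $\sigma_*<\sigma\le\sigma_*+\eps_\delta\delta/8$ and $\delta$ is small.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{range}(1), estimate \eqref{lyap} removes the error terms $\delta/\sigma$ and $\delta/(\sigma\lambda^p)$ from \cite[Theorem 3.2]{T}.

We now turn to the logistic map $F(x)=ax(1-x)$. Put
\[
\tau=1-\frac a4,\qquad \sigma_c(a)=\frac{6\tau^2}{\pi^2}=\frac{3(4-a)^2}{8\pi^2}.
\]
For small $\tau>0$ and $\sigma\le\tau/10$, the chain $X_{n+1}=F(X_n)+\omega_n$ preserves $J=[\tau/2,1-\tau/2]$. We consider it on $J$, with the hole $H=\{x:a(x-\frac12)^2<\tau\}$ and with $\xi=\int\log|F'|\,\rho\,dx$.

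\begin{theorem}\label{logistic}
\leavevmode
\begin{enumerate}
\item Let $\eps>0$. If $a<4$ is close enough to $4$ and $(1+\eps)\sigma_c(a)\le\sigma\le\tau/10$, then the stationary density is unique and
\[
\|\rho-q\|_1+|\xi-\log2|\le C_\eps\sqrt\tau\,|\log\tau| .
\]
\item There are parameters $a_n\to4$, each with an attracting cycle, with the following property. For every $\eps>0$, all large $n$ and $0<\sigma\le(1-\eps)\sigma_c(a_n)$, the stationary density is unique and $\xi<0$.
\end{enumerate}
\end{theorem}

So at the parameters $a_n$ the exponent passes from a negative value to nearly $\log2$ at $\sigma=(1+o(1))\sigma_c(a_n)$.

\section{Preliminaries on stochastic stability}\label{prelim}

Let $d$ be the number of turning points of $f$, and let $L=\max\{2,\sup|f'|\}$. An $s$-pseudo-orbit of a map is a sequence in which each point lies at distance less than $s$ from the image of the previous one.

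\begin{lemma}\label{folds}
For every $n$ there is $\eps_n>0$ with the following property. For each interval $I$ with $|I|\le\eps_n$ there are intervals $I_0,\dots,I_{n-1}$ such that every $\eps_n$-pseudo-orbit of $f$ starting in $I$ lies in $I_j$ at time $j$. Each $I_j$ contains at most one turning point. For all but at most $d$ indices, $I_j$ contains none and $f$ is injective on it.
\end{lemma}

\begin{proof}
An orbit of $f$ meets each turning point at most once. If $I$ is close to a given point $x$, small neighbourhoods of the points $f^j(x)$ therefore work, by continuity. Compactness of $X$ makes the choice uniform.
\end{proof}

We state the next proposition for general random maps, so that it also applies to the logistic family.

\begin{proposition}\label{open}
Let $f$ satisfy Hypothesis \ref{H1}, and let $\lambda_2>\lambda_1>1$ and $V\ge1$. There are $\eps_0>0$, $A,C\ge1$ and $\gamma<1$ with the following property. Let $H\subset J\subset X$ be intervals with $|H|\le\eps_0$ and $|J|\ge1/V$. Let $f_t\colon J\to J$ be a random continuous piecewise $C^1$ map, strictly monotone between the turning points of $f$, such that
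\[
|f_t-f|\le\eps_0,\qquad \one_{J\setminus H}/|f_t'|\le1/\lambda_2,\qquad\Var\big(\one_{J\setminus H}/|f_t'|\big)\le V .
\]
Let $\cR\phi$ be the mean over $t$ of the push-forward of $\one_{J\setminus H}\phi$ by $f_t$. Then, for functions supported in $J$,
\begin{equation}\label{LY}
\|\cR^n\phi\|_{BV}\le A\lambda_1^{-n}\|\phi\|_{BV}+A\|\phi\|_1 .
\end{equation}
There is a probability density $q$ with $\|q\|_{BV}\le C$ and $\cR q=(1-\int_Hq)q$. The operators
\[
\cQ\phi=\cR\phi+q\int_H\phi,\qquad\Pi\phi=\phi-q\int\phi
\]
satisfy
\begin{equation}\label{Q}
\Pi\cR=\cQ\Pi,\qquad\|\cQ^n\|_{BV_0\to BV_0}\le C\gamma^n .
\end{equation}
The multiples of $q$ are the only eigenfunctions of $\cR$ in $BV$ with eigenvalue of modulus greater than $\gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1: the Lasota--Yorke inequality.} Fix $n$ and take $\eps_0<\eps_n$. Divide $X$ into intervals $I$ of length between $\eps_n/2$ and $\eps_n$. Fix the first $n$ random maps. By Lemma \ref{folds}, each $I\cap J$ splits into at most $2^d$ intervals on which their successive compositions are monotone. On each of these, the weight of the $n$-step operator is a product of $n$ functions, each bounded by $1/\lambda_2$ and of variation at most $V$. So the contribution of $I$ to the variation of the image of $\phi$, boundary jumps included, is at most $Cn\lambda_2^{-n}(\Var_I\phi+\sup_I|\phi|)$, with $C$ independent of $n$. Now use $\sup_I|\phi|\le\Var_I\phi+|I|^{-1}\int_I|\phi|$, sum over $I$, and average over the maps:
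\[
\Var\cR^n\phi\le Cn\lambda_2^{-n}\big(\Var\phi+\eps_n^{-1}\|\phi\|_1\big).
\]
Choose $n$ with $Cn\lambda_2^{-n}\le\lambda_1^{-n}$. Iterating, and using the case $n=1$ for the remaining steps, gives \eqref{LY}.

\emph{Step 2: contraction on $BV_0$.} Let $\Phi=(\cR-\cL)\phi$, so that $\|\Phi\|_{BV}\le C\|\phi\|_{BV}$. By duality,
\[
\Big|\int\chi\,\Phi\Big|\le\eps_0\big(\operatorname{Lip}\chi+\|\chi\|_\infty\big)\|\phi\|_\infty
\]
for Lipschitz $\chi$. Let $M_r$ be the moving average of radius $r=\sqrt{\eps_0}$. The choice $\chi=M_r(\operatorname{sign}M_r\Phi)$ gives $\|M_r\Phi\|_1\le2r\|\phi\|_\infty$. Also $\|\Phi-M_r\Phi\|_1\le Cr\|\Phi\|_{BV}$. Hence $\|\Phi\|_1\le C\sqrt{\eps_0}\|\phi\|_{BV}$. For $\phi\in BV_0$, telescoping and \eqref{LY} now give
\[
\|\cR^{2n}\phi\|_{BV}\le2A^2\lambda_1^{-n}\|\phi\|_{BV}+A\|\cR^n\phi\|_1\le\big(2A^2\lambda_1^{-n}+C\theta^n+Cn\sqrt{\eps_0}\big)\|\phi\|_{BV}.
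\]
Choose $n$, and then $\eps_0$, so that the bracket is at most $1/4$.

\emph{Step 3: construction of $q$.} Let $\mathcal D$ be the set of probability densities on $J$ with $BV$ norm at most $\max\{2A,1+2V\}$. It is closed and nonempty. For $h\in\mathcal D$, consider the Markov operator $\cQ_h\phi=\cR\phi+h\int_H\phi$. If $\eps_0$ is small, then $\|\cQ_h^{2n}-\cR^{2n}\|_{BV\to BV}\le1/4$. So $\cQ_h^{2n}$ contracts $BV_0$ by $1/2$, and $\cQ_h$ has a unique invariant probability density $h^*$ in $BV$. By \eqref{LY}, $\|h^*\|_{BV}\le\frac12\|h^*\|_{BV}+A$, so $h^*\in\mathcal D$. The identity
\[
(I-\cQ_{h_1})(h_1^*-h_2^*)=(h_1-h_2)\int_Hh_2^*
\]
shows that $h\mapsto h^*$ has Lipschitz constant $C\eps_0<1$. Let $q$ be its fixed point. Then $\cQ=\cQ_q$ and $\cQ q=q$, which is the eigenvalue equation.

Since $\cQ$ fixes $q$ and preserves integrals, $\cQ\Pi=\Pi\cQ=\Pi\cR$. This proves \eqref{Q} with $\gamma=2^{-1/(2n)}$, and $1-\int_Hq>\gamma$ for small $\eps_0$. Finally, if $\cR\phi=z\phi$ with $|z|>\gamma$, then $\cQ^j\Pi\phi=z^j\Pi\phi$ for all $j$, which forces $\Pi\phi=0$.
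\end{proof}

Under Hypothesis \ref{H2} we have $f(J)\subset J$. So $\rho_0=\lim\cL^n\one_J/|J|$ is supported in $J$, and $|J|\ge1/\|\rho_0\|_\infty$. The proposition therefore applies with $f_t=f+t$ and $\lambda_2=\lambda$.

The density of the noise has variation $1/\sigma$. Hence
\begin{equation}\label{smooth}
\|\cP\phi\|_{BV}\le2\sigma^{-1}\|\phi\|_1,
\end{equation}
and the same holds when $\phi$ is a finite measure. So every stationary measure has a $BV$ density. By Helly's theorem, the Ces\`aro averages of the iterates of any probability density accumulate in $L^1$ at a stationary density. If $\rho_1\ne\rho_2$ are stationary, then $(\rho_1-\rho_2)^\pm$ are fixed by $\cP$. To prove uniqueness it is therefore enough to exclude two mutually singular stationary densities.

\begin{proposition}\label{identity}
Let $\rho$ be stationary and $\psi=\cP(\one_H\rho)$. Then $\|\Pi\cR^j\rho\|_{BV}\asymp\|\Pi\cR^j\psi\|_{BV}$, uniformly in $j\ge0$. In particular $\|\rho-q\|_{BV}\asymp\|\psi-q\int_H\rho\|_{BV}$.
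\end{proposition}

\begin{proof}
Stationarity reads $(I-\cR)\rho=\psi$. By \eqref{Q}, $(I-\cQ)\Pi\cR^j\rho=\Pi\cR^j\psi$, and both $I-\cQ$ and its inverse are uniformly bounded on $BV_0$.
\end{proof}

\begin{lemma}\label{positive}
If $f$ is a $C^2$ expanding circle map and $\sigma,\delta$ are small, then $q\ge c$ on $H$, with $c$ independent of $K$.
\end{lemma}

\begin{proof}
Since $\int q=1$ and $\|q\|_{BV}\le C$, we have $q\ge1/2$ on an interval $I$ of length at least $c$. Choose $n$ with $\lambda^nc\ge1$, and $r\ge2$ with $2^{r-2}\ge n$. Fix $x\in H$ and the noise, and consider the tree of preimages of $x$ down to level $r+n$. Distinct points of a level $j\le r$ are at least $L^{-j}$ apart, so at most one lies in $H$.

Let $b_j$ count the points of level $j$ whose path to $x$ avoids $H$ at levels $1,\dots,j$. Then $b_1\ge1$ and $b_{j+1}\ge2b_j-1$. Suppose that $b_1=1$. Then $x$ has a preimage in $H$, so $f(H)$ is within $O(\sigma+\delta)$ of $H$. The other preimage is far from $H$, and so none of its own preimages lies in $H$. Thus $b_2\ge2$ in all cases, and $b_r>2^{r-2}\ge n$.

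The points of level $r$ that have a preimage in $H$ within the next $n$ levels lie in $n$ intervals of length $O(\delta)$. There are at most $n$ such points, so one of the $b_r$ points has no such preimage. That point has an $n$-th preimage in $I$. We have found a path from $I$ to $x$ that survives, whence $q(x)\ge\cR^{r+n}q(x)\ge\frac12L^{-r-n}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Proof of item 1}\label{item1}
This subsection uses only Proposition \ref{open} and \eqref{smooth}, in which the constant $2$ plays no role. Put
\[
m=\int_H\rho,\qquad\psi=\cP(\one_H\rho),\qquad v=\cR^N\rho,\qquad\alpha=\int v,\qquad w=\sum_{j<N}\cR^j\psi .
\]
Iterating $\rho=\cR\rho+\psi$ gives $\rho=v+w$. In particular $\int w=1-\alpha\ge m$. By Proposition \ref{identity} and \eqref{smooth},
\begin{equation}\label{bv}
\|\rho-q\|_{BV}\le Cm/\sigma .
\end{equation}
Since $v-\alpha q=\cQ^N(\rho-q)$, we can fix $C_0$ so large that
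\begin{equation}\label{v}
\|v-\alpha q\|_{BV}\le C\gamma^Nm/\sigma\le\sigma m .
\end{equation}
It follows that $v\le C$ and
\begin{equation}\label{l1}
\|\rho-q\|_1\le3(1-\alpha).
\end{equation}

It remains to estimate $m$ and $1-\alpha$. For $\phi$ supported in $H$, let
\[
\cK\phi=\one_H\sum_{j<N}\cR^j\cP\phi .
\]
If $X_0$ has density $\phi$, this is the density of $X_{t_1}$ on the event $\{t_1\le N\}$. Put $r(x)=\E_x\min\{t_1,N\}$. We have $t_{S-1}+N=\sum_{i<S}\min\{t_{i+1}-t_i,N\}$, so the strong Markov property gives
\[
2\delta T=\sum_{i\ge0}\int\cK^i\one_H,\qquad2\delta D=\sum_{i\ge0}\int r\,\cK^i\one_H .
\]
Also $\int\cR^j\psi=\int_H\PP_x(t_1>j)\rho(x)\,dx$, and hence $1-\alpha=\int_Hr\rho$.

On $H$, the identity $\rho=v+w$ reads $\one_H\rho=\one_Hv+\cK(\one_H\rho)$. Therefore $\one_H\rho\ge\sum_i\cK^i(\one_Hv)$. Equality holds if $T<\infty$, because $\rho$ is bounded and $\cK^i\one_H\to0$ in $L^1$. Integrating against $1$ and against $r$, we obtain
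\begin{equation}\label{kac}
2\delta T\inf_Hv\le m\le C\delta T,\qquad2\delta D\inf_Hv\le1-\alpha\le C\delta D .
\end{equation}
If $T=\infty$, the upper bounds are trivial and the lower bounds mean that $\inf_Hv=0$. Now \eqref{bv} and \eqref{l1} give the two estimates. If $\delta D$ is small, every stationary density is at $L^1$ distance less than $1$ from $q$, so no two are mutually singular.

\subsection{Proof of item 2}
The last assertion is Lemma \ref{positive}. By \eqref{v},
\begin{equation}\label{infv}
\inf_Hv\ge\alpha/K-\sigma .
\end{equation}
If $\alpha\ge1/2$, then \eqref{kac} gives $m\ge c\delta T$ and $1-\alpha\ge c\delta D$. So $1-\alpha\ge c\min\{1,\delta D\}$ for every value of $\alpha$.

Let $\sigma\ge\delta^K$. The function $\cR^j\psi$ is supported in an interval of length at most $CL^j(\sigma+\delta)$. Put
\[
n=\min\Big\{N,\Big\lfloor\frac{|\log(\sigma+\delta)|}{2\log L}\Big\rfloor\Big\}\ge cN .
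\]
The union $E$ of the first $n$ of these intervals has measure at most $C\sqrt{\sigma+\delta}$. Since $\int\cR^j\psi$ is nonincreasing in $j$, we have $\int_Ew\ge(1-\alpha)n/N$. Hence
\[
\int_E(\rho-q)\ge\int_Ew-(1-\alpha)\int_Eq-\sigma m\ge(1-\alpha)\Big(\frac nN-C|E|-\sigma\Big)\ge c(1-\alpha).
\]
This is the lower bound in $L^1$.

Now let $\sigma\ge\delta/K$. Then $\psi$ has mass $m$ on an interval of length $C\sigma$, so $\|\psi\|_\infty\ge cm/\sigma$. Proposition \ref{identity} gives $\|\rho-q\|_{BV}\ge cm/\sigma$. It remains to show that $m\ge c$ when $\alpha<1/2$. By \eqref{LY} and \eqref{smooth}, $\int_H\cR^i\psi\le Cm(\lambda_1^{-i}+\delta)$. Moreover $\int\cR^N\psi=\int(I-\cR)v=\int_Hv\le C\delta$. So for $j<N$,
\begin{equation}\label{tail}
\int\cR^j\psi=\int\cR^N\psi+\sum_{i=j}^{N-1}\int_H\cR^i\psi\le Cm\lambda_1^{-j}+CN\delta .
\end{equation}
Summing over $j$ gives $1/2<1-\alpha\le Cm+CN^2\delta$. Since $N^2\delta$ is small, $m\ge c$.

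\subsection{Proof of item 3}
We first show that
\begin{equation}\label{beta}
\|\cP^k(\one_H\phi)\|_{BV}\le C(\delta+\kappa/\Lambda)\|\phi\|_{BV}.
\end{equation}
Since $k$ is a gap, $\cP^{j+1}(\one_H\phi)=\cR^{j}\cP(\one_H\phi)$ for $j\le k-1$, and this function vanishes on $H$ for $j\le k-2$. When $\Lambda=\lambda_1^{k-1}$, inequality \eqref{beta} thus follows from \eqref{LY}.

If the gap is smooth, $f_\omega^{k-1}$ is monotone on $I$. The function $1/|(f^{k-1}_\omega)'|$ is at most $1/\Lambda$ there. By the chain rule, its Lipschitz constant is at most $\sup|f''|\sum_{i\ge1}\lambda^{-i}$. So the push-forward by $f^{k-1}_\omega$ of a function $\chi$ supported in $I$ has $BV$ norm at most $C(\|\chi\|_{BV}/\Lambda+\|\chi\|_1)$. Take $\chi=\cP(\one_H\phi)$ and average over $\omega$ to get \eqref{beta}.

We have $\rho=\cR^{k-1}\rho+\sum_{j=1}^{k-1}\cP^j(\one_H\rho)$, and the sum vanishes on $H$. Thus $\cR^{k-1}\rho=\rho$ on $H$, and everywhere if $m=0$. In particular $\cR^{k-1}\rho\ne0$. The required decomposition holds with
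\[
u=\frac{\cR^{k-1}\rho}{\int\cR^{k-1}\rho},\qquad W=\sum_{j=1}^{k-1}\cP^j(\one_Hu).
\]
By Proposition \ref{identity} and \eqref{beta},
\begin{equation}\label{u}
\|u-q\|_{BV}\asymp\|\Pi\cP^k(\one_Hu)\|_{BV}\le C(\delta+\kappa/\Lambda)\big(\|u-q\|_{BV}+\|q\|_{BV}\big).
\end{equation}
When $\delta+\kappa/\Lambda$ is small, we can absorb $\|u-q\|_{BV}$ on the left. This gives the estimate for $u-q$, and $\|u\|_{BV}\le C$.

Consequently $\cP(\one_Hu)$ has mass at most $C\delta$ and $BV$ norm at most $C\kappa$. Summing \eqref{LY} gives the estimates for $W$, and Proposition \ref{identity} gives $\|\rho-q\|_{BV}\le C\kappa$. Two mutually singular stationary densities would give two mutually singular densities $u$ close to $q$, which is impossible. \qed

\begin{remark}\label{quadratic}
Suppose that $|g'(x)|\ge|x-x_0|/(K\delta)$ and $|g''|\le K/\delta$ on each half of $H$. Outside $B_r(x_0)$, the supremum and the variation of $1/|g'|$ are at most $C\delta/r$. Using \eqref{smooth} inside $B_r(x_0)$, we get $\kappa\le C(r/\sigma+\delta/r)$. With $r=\sqrt{\sigma\delta}$ this is $\kappa\le C\sqrt{\delta/\sigma}$, so item 3 holds for $\sigma\ge C\delta/\Lambda^2$. The same square of the expansion appears in \cite{BY}.

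For general $g$, the order $\delta/(\sigma\Lambda)$ cannot be improved. Let $f$ be the doubling map, let $g$ be constant, and let $\sigma2^k$ and $\delta/(\sigma2^k)$ be small. Then $\cP^k(\one_Hu)$ has mass at least $c\delta$ on an interval of length $2^{k+1}\sigma$. By \eqref{u}, $\|u-q\|_{BV}\ge c\delta/(\sigma2^k)$.
\end{remark}

\section{Proof of Theorem \ref{range}}

Since $\sigma\ge\delta^K$, the quantity $N\delta$ is small throughout this section.

\subsection{Proof of items 1 and 4}
By \eqref{LY} and \eqref{beta},
\[
\|\cK\one_H\|_\infty\le\sum_{j<N}\|\cR^j\cP^k\one_H\|_{BV}\le C(\kappa/\Lambda+N\delta)\le\tfrac12 .
\]
So $\cK^i\one_H\le2^{-i}\one_H$, and $T\le2$. For item 4, let $A$ be a $\sigma$-trap. The Ces\`aro averages of the iterates of $\one_A/|A|$ yield a stationary density supported in $A$, whereas $\int_Aq\le C\sqrt\delta$.

\subsection{Ending a cluster}
By item 1 with $k=1$, we may assume from now on that $\sigma\le C\delta$. Let $U$ be the set of $x\in J$ from which the chain visits $H$ at one of the times $0,\dots,N$ with probability greater than $1/2$. We claim that
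\begin{equation}\label{U}
|U|\le C\delta\log(2+\delta/\sigma).
\end{equation}
By \eqref{LY} and \eqref{smooth}, the first visit from $x$ occurs at time $n\ge1$ with probability at most $C\delta(\lambda_1^{-n}/\sigma+1)$. The sum of these bounds over $n_0<n\le N$ is at most $1/4$ for some $n_0\le C\log(2+\delta/\sigma)$. So from each point of $U$, the chain visits $H$ by time $n_0$ with probability at least $1/4$. The integral of this probability over $J$ is $\sum_{n\le n_0}\int_H\cR^n\one_J\le C(n_0+1)\delta$. This proves \eqref{U}.

Given $0<\eta\le\sigma$, put $\widetilde U=\{z:|B_\eta(z)\cap U|>\eta\}$. By Fubini's theorem, $|\widetilde U|\le2|U|$.

\begin{lemma}\label{tube}
Let $M$ be an integer. Suppose that for every $x\in H$ there are points $y_1,\dots,y_r$, with $1\le r\le M$ and $y_r\notin\widetilde U$, such that
\[
B_\eta(y_1)\subset B_\sigma(f_\delta(x)),\qquad B_\eta(y_{j+1})\subset B_\sigma(f_\delta(z))\quad\text{for all }j<r,\ z\in B_\eta(y_j).
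\]
Then $T\le4(M+1)(\sigma/\eta)^M$.
\end{lemma}

\begin{proof}
With probability at least $\frac12(\eta/\sigma)^r$, the chain started at $x$ follows the balls $B_\eta(y_j)$ and has $X_r\notin U$. It then avoids $H$ for $N$ more steps with probability at least $1/2$. So from every point of $H$ we have $S\le M+1$ with probability at least $\frac14(\eta/\sigma)^M$. Apply the strong Markov property after every $M+1$ visits.
\end{proof}

\subsection{Proof of item 2}
Put $\eta=\eps\delta/(L+3)$, $s=\sigma-(L+1)\eta\ge\delta+2\eta$ and $H^+=B_{\delta+\eta}(x_0)$. For $x\in H$, define
\[
A_1=B_s(g(x))\setminus H^+,\qquad A_{j+1}=\big(f(A_j)+(-s,s)\big)\setminus H^+ .
\]
By \eqref{U}, $|\widetilde U|\le C\delta$. Choose $n$, depending on $\eps$ but not on $\delta$, with $2n\eta>|\widetilde U|$. Put $M=(d+1)(n+1)+1$.

For small $\delta$, the sets $A_j$ with $j\le M$ have small diameter. Adding $(-s,s)$ to a nonempty set of small diameter increases its measure by at least $2s$. Therefore $|A_1|\ge2\eta$ and $|A_{j+1}|\ge|f(A_j)|+2\eta$. By Lemma \ref{folds}, there are $n$ consecutive indices $j<M$ for which $f$ is injective on $A_j$, and for these $|f(A_j)|\ge|A_j|$. Hence $|A_r|\ge2n\eta>|\widetilde U|$ for some $r\le M$.

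Choose $y_r\in A_r\setminus\widetilde U$, and then, going backwards, $y_j\in A_j$ with $|y_{j+1}-f(y_j)|<s$. The balls $B_\eta(y_j)$ miss $H$, so $f_\delta=f$ is $L$-Lipschitz on them. Lemma \ref{tube} applies and gives $T\le C_\eps$.

\subsection{Proof of item 3}
Put $s=\sigma-\eps\delta/2>\sigma_*$ and $\eta=\eps\delta/(2K+6)$. Fix $x\in H$. Let $A$ be the set of points reached from $x$ at positive times by $s$-pseudo-orbits of $f_\delta$. It is open and contains $f_\delta(A)+(-s,s)$. Since it is not an $s$-trap, $|A|>\sqrt\delta\ge|\widetilde U|$. So there is an $s$-pseudo-orbit $z_0=x,z_1,\dots,z_n$, with $n\ge1$, such that $z_1,\dots,z_{n-1}\in\widetilde U$ and $z_n\notin\widetilde U$.

We shorten it by erasing loops. Put $i_0=0$. While $i_j<n$, let $i_{j+1}$ be the largest $i\le n$ with $|z_i-z_{i_j+1}|<2\eta$. The indices increase and stop at some $i_r=n$. By construction, the points $z_{i_j+1}$ with $0\le j<r$ are at least $2\eta$ apart, and all but possibly the last lie in $\widetilde U$. Their $\eta$-balls are disjoint, so
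\[
r\le M:=1+\lfloor|U|/\eta\rfloor\le C\eps^{-1}\log(2+\delta/\sigma).
\]
The points $y_j=z_{i_j}$ form an $(s+2\eta)$-pseudo-orbit, and $s+(K+3)\eta=\sigma$. So Lemma \ref{tube} applies. Since $\sigma/\eta\le C/\eps$, it gives the stated bound. \qed

\section{Proof of Theorem \ref{chaos}}

\subsection{Proof of \eqref{lyap} and of item 1}
Since $\cR q=M_\sigma\cL(\one_{J\setminus H}q)$, we have $\|q-\cL q\|_1\le C(\sigma+\delta)$. Hence $\|q-\rho_0\|_1\le C\theta^n+Cn(\sigma+\delta)$ for every $n$. As in \cite{T}, this gives
\[
\|q-\rho_0\|_1\le C(\sigma|\log\sigma|+\delta|\log\delta|).
\]
By Theorem \ref{main}, $\|\rho-q\|_1\le C\delta NT\le CT\delta|\log\delta|$. Next, $\rho\le1/(2\sigma)$. Splitting $H$ at distance $\sigma\delta$ from $x_0$ therefore gives
\begin{equation}\label{log}
\int_H\big|\log|x-x_0|\big|\,\rho\,dx\le(m+C\delta)|\log(\sigma\delta)|\le CT\delta|\log\delta| .
\end{equation}
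Inserting these estimates in
\[
\xi-\xi_0=\int\log|f'|\,(\rho-\rho_0)\,dx+\int_H\big(\log|g'|-\log|f'|\big)\rho\,dx
\]
proves \eqref{lyap}. For item 1, apply Theorem \ref{range}(3) with $\eps=C_1\eps_\delta$. It gives $\log T\le(C/C_1)|\log\delta|$, so $T\le\delta^{-1/2}$ for large $C_1$. The claims follow from \eqref{lyap} and Theorem \ref{main}(1).

\subsection{Proof of item 2}
Let $f(x)=2x\bmod1$, $x_0=0$ and $g(x)=\delta G(x/\delta)$. Here $G$ is odd, continuous, affine on $[\frac12,1]$, and
\[
G(y)=2y^2\ \text{ on }[0,\tfrac14],\qquad G(y)=y-\tfrac18\ \text{ on }[\tfrac14,\tfrac12],\qquad G(y)=2y\ \text{ on }[1,\infty).
\]

The interval $[-\delta/4,\delta/4]$ is a $\delta/8$-trap. Suppose that $A$ is an $s$-trap with $\delta/8<s\le\delta$. It contains an interval, whose images double in length until they meet $H$. So $A$ contains a point of $H$, which by symmetry we take in $[0,\delta)$. There $f_\delta(x)\ge x-\delta/8$, so $A$ contains a point of $[\delta,3\delta]$. It then contains an interval of length $\delta/4$ inside $[\delta,7\delta]$. Some iterate of this interval has length at least $1/112$, a contradiction. Thus $\sigma_*=\delta/8$.

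Let $\sigma=(\frac18+\eps)\delta$ with $\eps>0$ small. In the coordinate $y=x/\delta$, one step of the chain is $y'=G(y)+\zeta$, with $|\zeta|$ uniform on $[0,\frac18+\eps]$. Put
\[
\beta=\eps^{-1}|\log\eps|,\qquad V(y)=\exp\big(\beta(|y|-\tfrac14)^+\big).
\]
For $|y|\le\frac12$ we have $|y'|-\frac14\le(|y|-\frac14)^++|\zeta|-\frac18$. Also
\[
\E e^{\beta(|\zeta|-1/8)}\le8e^{\beta\eps}/\beta=8/|\log\eps|\le\tfrac12 .
\]
Hence $\E V(y')\le1+V(y)/2$. Start the chain in $[-\frac14,\frac14]$, and let $t$ be its exit time from $[-\frac12,\frac12]$. By induction $\E[V(y_n);t\ge n]\le2$, so $\PP(t=n)\le2e^{-\beta/4}$ for every $n$. Since $S\ge t$,
\begin{equation}\label{Tlower}
T\ge c\exp\big(\tfrac14\eps^{-1}|\log\eps|\big).
\end{equation}

Now let $\delta\to0$ along any sequence with $0<\eps\le\eps_\delta/8$, and choose any stationary densities. Then $\delta T\to\infty$, so $\alpha\to0$ by \eqref{kac}, \eqref{infv} and Lemma \ref{positive}. The function $\cR^j\psi$ is supported in $\{|y|\le2^{j+2}\}$. By \eqref{tail} and $\rho=v+w$, the stationary measures are therefore tight in the coordinate $y$. Their densities in this coordinate are at most $4$.

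Any limit $\bar\mu$ is thus absolutely continuous. It is stationary for $y'=G(y)+\zeta$ on $\mathbb R$, with $\zeta$ uniform on $[-\frac18,\frac18]$. From $|y|>\frac12$ this chain tends to infinity with positive probability. By Poincar\'e recurrence, $\bar\mu$ is carried by $[-\frac12,\frac12]$, where $G'\le1$. Its support is closed and $G$-invariant, so it contains $0$. Hence $\int\log G'\,d\bar\mu<0$. The function $\log G'$ is bounded above and continuous outside a finite set. So $\limsup\xi\le\int\log G'\,d\bar\mu<0$ along the convergent subsequence. As the sequence was arbitrary, item 2 follows. \qed

\section{Proof of Theorem \ref{logistic}}

Throughout this section $y=x-\frac12$, so that $F(x)=1-\tau-ay^2$.

\subsection{Reduction to the tent map}
The map $h(s)=\sin^2(\pi s/2)$ conjugates the tent map $f$ on $[0,1]$ to $4x(1-x)$. The tent map satisfies Hypothesis \ref{H1}, since its turning point is not periodic and $\Var\cL\phi\le\frac12\Var\phi$. On $h^{-1}(J)$ put $f_t=h^{-1}\circ(F+t)\circ h$, for $|t|\le\sigma$. Then $|f_t-f|\le C\sqrt\tau$. With $x=h(s)$ we have $h'(s)=\pi\sqrt{x(1-x)}$, and therefore
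\begin{equation}\label{weight}
\frac1{|f_t'(s)|^2}=\frac14\Big(1+\frac t{F(x)}\Big)\Big(1+\frac{\tau-t}{ay^2}\Big).
\end{equation}
On $J$ we have $F\ge\tau$. On each component of $J\setminus H$ the two brackets are monotone, with values in $[0.9,1.1]$ and $[1,2.1]$ respectively. So Proposition \ref{open} applies in the coordinate $s$, with $\lambda_2=5/4$ and $\lambda_1=6/5$. The hole has radius $\delta\asymp\sqrt\tau$, and \eqref{smooth} holds with another constant. Thus Section \ref{item1} applies. In the range of item 1 we have $N\asymp|\log\tau|$.

\begin{proposition}\label{Tlog}
In the setting of Theorem \ref{logistic}(1), $T\le C_\eps$.
\end{proposition}

We first deduce item 1. Section \ref{item1} gives uniqueness, and shows that $\|\rho-q\|_1$ and $\int w$ are at most $C_\eps\sqrt\tau|\log\tau|$. By stationarity, the change of coordinate does not alter the exponent. So \eqref{weight} gives
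\[
|\xi-\log2|\le\int\Gamma\rho\,dx,\qquad\Gamma(x)=\frac{\tau}{F(x)}+\log\Big(1+\frac\tau{y^2}\Big).
\]
The integral over $H$ is at most $C_\eps\sqrt\tau|\log\tau|$, as in \eqref{log}. On $J\setminus H$ the function $\Gamma$ is bounded, so $w$ contributes the same order. Finally $v\le C/\sqrt{x(1-x)}$ in the coordinate $x$, and $\int_J\Gamma(x)\,dx/\sqrt{x(1-x)}\le C\sqrt\tau$. This proves item 1.

From now on, all densities are taken in the coordinate $x$. Put $x_1=1-X_1=\tau+ay^2-\omega_0$, where $X_0=\frac12+y$, and put $x_i=X_i$ for $i\ge2$. By the symmetry of $F$, we have $x_{i+1}=F(x_i)+\omega_i$ for all $i\ge1$.

\subsection{The return map}
The next lemma is a version with noise of the familiar rescaling of a periodic window to the quadratic family \cite{YGOT}.

\begin{lemma}\label{renorm}
Consider a sequence with $\tau\to0$, $\sigma=O(\tau^2)$ and $2^{n-1}\sqrt\tau\to\vartheta\in(0,\infty)$. Put $b=\frac12\vartheta\sin2\vartheta$. Then $F^n(\frac12)\to\sin^2\vartheta$. For fixed $Y$, uniformly in $|y|\le Y\tau$ and in the noise,
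\[
X_n=F^n(\tfrac12)+\frac b\tau\Big(4y^2-\omega_0+\sum_{i=1}^{n-1}4^{-i}\omega_i\Big)+o(\tau),\qquad\frac{\partial X_n}{\partial y}=\big(b+o(1)\big)\frac{8y}\tau .
\]
\end{lemma}

\begin{proof}
We have $x_1=\tau+O(\tau^2)$ and $0\le x_i\le C4^i\tau\le C4^{i-n}$. Compare $(x_i)$ with $\sin^2(2^{i-1}\sqrt\tau)$, which is an orbit of the $4$-Lipschitz map $4x(1-x)$. The error made at step $i$ is $O(4^i\tau^2)$. So up to time $n$ the two sequences differ by $O(n4^n\tau^2)=o(1)$. By dominated convergence and Vi\`ete's product formula,
\[
\tau\frac{\partial x_n}{\partial x_1}=\tau a^{n-1}\prod_{i=1}^{n-1}(1-2x_i)\longrightarrow\vartheta^2\prod_{l\ge0}\cos(2^{-l}\vartheta)=b .
\]
In the same way, for $i\ge1$, the quantity $\tau\,\partial x_n/\partial\omega_i$ is bounded by $C4^{-i}$ and tends to $4^{-i}b$ for fixed $i$. These limits are uniform in $y$ and in the noise. The mean value theorem completes the proof.
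\end{proof}

Suppose that $\sin^2\vartheta=\frac12$. Then $\vartheta$ is an odd multiple of $\pi/4$, so $|b|\ge\pi/8$. In the coordinate $z=4by/\tau$, the $n$-step chain becomes, uniformly for bounded $z$,
\begin{equation}\label{quad}
z'=z^2+\chi+\zeta+o(1),\qquad\frac{\partial z'}{\partial z}=(2+o(1))z,
\end{equation}
where
\[
\chi=\frac{4b}{\tau}\Big(F^n(\tfrac12)-\tfrac12\Big),\qquad\zeta=\frac{4b^2}{\tau^2}\Big(-\omega_0+\sum_{i=1}^{n-1}4^{-i}\omega_i\Big).
\]
If $\sigma/\tau^2$ converges, then $\zeta$ converges in law to a variable whose support is $[-s,s]$, where
\begin{equation}\label{s}
s=\frac{16b^2}{3}\lim\frac\sigma{\tau^2}=\frac12\Big(\frac{8b}{\pi}\Big)^2\lim\frac{\sigma}{\sigma_c}.
\end{equation}

\subsection{Proof of Proposition \ref{Tlog}}
Operator norms in this subsection are taken on $L^\infty(H)$. The two coordinates are uniformly comparable on $H$, so it suffices to bound $\|\sum_i\cK^i\|$.

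\emph{Step 1: estimates for $\cK$.} Let $p$ be the largest integer with $4^{p-1}\tau\le1/8$. For $X_0\in H$ we have $x_1\in[0.9\tau,2.1\tau]$. From $x_{i+1}\le4x_i+\sigma$ we get $x_i\le0.3\cdot4^{i-p}$ for $i\le p$. From $x_{i+1}-\sigma\ge a(1-x_i)(x_i-\sigma)$ we then get $x_p\ge c$. In particular there is no return to $H$ up to time $p$, and
\[
\cK=\sum_{j=0}^{N-p}\cK_j,\qquad\cK_j\phi=\one_H\cR^j\cP^p\phi .
\]
For fixed noise, $x_1\mapsto x_p$ is increasing and concave on $[0.9\tau,2.1\tau]$, with derivative $\prod_{i<p}a(1-2x_i)\asymp1/\tau$. Hence $\|\cP^p\phi\|_{BV}\le C\tau\|\cP\phi\|_{BV}$ for $\phi$ supported in $H$. The function $\cP^p\phi$ is supported in $[c,0.3]$, where the change of coordinate is uniformly smooth. So \eqref{LY} gives
\begin{equation}\label{Kj}
\|\cK_j\phi\|_\infty\le C\lambda_1^{-j}\tau\|\cP\phi\|_{BV}+C\|\phi\|_1 .
\end{equation}

Let $H_Y=H\cap\{|y|\le Y\tau\}$. By \eqref{smooth}, $\|\cP\one_{H_Y}\|_{BV}\le CY\tau/\sigma$. The push-forward of $\one_{H\setminus H_Y}$ by $F$ takes the value $1/(a|y|)$ at $F(\frac12+y)$, and is monotone on its support. Hence $\|\cP\one_{H\setminus H_Y}\|_{BV}\le C/(Y\tau)$. Thus
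\begin{equation}\label{split}
\|\cK_j\one_{H_Y}\|_\infty\le C\lambda_1^{-j}\frac{Y\tau^2}{\sigma}+C\sqrt\tau,\qquad\|\cK_j\one_{H\setminus H_Y}\|_\infty\le\frac{C\lambda_1^{-j}}{Y}+C\sqrt\tau .
\end{equation}
Take $Y=\sqrt\sigma/\tau$ and sum over $j$. Since $N\sqrt\tau\to0$, we get $\|\cK\|\le C\tau/\sqrt\sigma+o(1)$. So $\|\cK\|$ is bounded, and it is at most $1/2$ when $\sigma/\tau^2$ is large.

\emph{Step 2: reduction to one return time.} Suppose that $\|\sum_i\cK^i\|\to\infty$ along a sequence with $\tau\to0$. By Step 1, $\sigma/\tau^2$ is bounded. Pass to a subsequence along which $\sigma/\sigma_c$ has a limit, necessarily greater than $1$, and $2^{p-1}\sqrt\tau\to\vartheta_0>0$.

There is at most one $j\ge0$ with $\sin^2(2^j\vartheta_0)=\frac12$, since the following values are $1,0,0,\dots$. Let $\cA=\cK_j$ for this $j$, and $\cA=0$ if there is none. Put $\cA_Y\phi=\cA(\one_{H_Y}\phi)$. For fixed $Y$ and any other fixed index $j'$, Lemma \ref{renorm} shows that $\cK_{j'}\one_{H_Y}=0$ eventually. The first bound in \eqref{split} controls the sum over large $j'$, and the second controls $H\setminus H_Y$. Therefore
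\[
\limsup\|\cK-\cA_Y\|\le C/Y .
\]
It now suffices to find $C_1$ such that, for all large $Y$,
\begin{equation}\label{goal}
\limsup\Big\|\sum_i\cA_Y^i\Big\|\le C_1 .
\end{equation}
Indeed, for $Y>2CC_1$ a Neumann series then bounds $\sum_i\cK^i$, a contradiction.

\emph{Step 3: escape for the rescaled chain.} We may assume that $j$ exists. Put $n=p+j$, so that \eqref{quad} holds, with $s>1/2$ by \eqref{s}. Pass to a subsequence with $\chi\to\chi_0\in[-\infty,\infty]$. If $\chi_0$ is infinite, then $\cA_Y^2=0$ eventually, and \eqref{goal} follows from the bound on $\|\cK\|$.

Let $\chi_0$ be finite. Choose $Y_0$ so large that eventually $\|\cA-\cA_{Y_0}\|\le1/2$, and that $z^2+\chi_0-s\ge|z|+1$ for $|z|\ge Z:=4|b|Y_0$. For $Y>Y_0$ put $\cB=\cA_Y-\cA_{Y_0}$. Eventually no point of $H_Y\setminus H_{Y_0}$ is sent to $H_{Y_0}$ in $n$ steps, so $\cA_{Y_0}\cB=0$. Hence
\[
\sum_i\cA_Y^i=\Big(\sum_i\cB^i\Big)\Big(\sum_i\cA_{Y_0}^i\Big),
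\]
and the first factor has norm at most $2$. The second does not depend on $Y$. By \eqref{Kj} and \eqref{smooth},
\begin{equation}\label{stay}
\|\cA_{Y_0}^{i+1}\|\le\frac C\tau\int_{H_{Y_0}}\cA_{Y_0}^i\one_H\le CY_0\sup_{x}\PP_x\big(X_0,X_n,\dots,X_{in}\in H_{Y_0}\big).
\end{equation}

The image under $z\mapsto z^2$ of an interval of length $l$ has length at least $l^2/4$. So the set-valued map $z\mapsto z^2+\chi_0+[-s,s]$ sends it to an interval of length at least
\[
l^2/4+2s\ge l+(2s-1).
\]
Since $2s>1$, there is $i_0$ such that, from every $z\in[-Z,Z]$, some choice of $i_0$ noise values in $[-s,s]$ leads to a point of modulus at least $Z+2$. By uniform continuity and \eqref{quad}, there is $\eta>0$ such that eventually the true chain leaves $H_{Y_0}$ within $i_0$ returns whenever its values of $\zeta$ are within $\eta$ of the chosen ones. The limit law of $\zeta$ has support $[-s,s]$, so the probability of this event is eventually bounded below, uniformly in $z$. The right side of \eqref{stay} therefore decays exponentially in $i$, uniformly along the tail of the sequence. This proves \eqref{goal}. \qed

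\subsection{Proof of item 2}
Write $\sqrt\tau=2^{1-n}\vartheta$. By Lemma \ref{renorm}, $F^n(\frac12)-\frac12+\tau/\pi$ tends to $\sin^2\vartheta-\frac12$ uniformly for $\vartheta\in[\pi/8,3\pi/8]$. For large $n$ it therefore has a zero, and these zeros tend to $\pi/4$. Let $a_n$ be the corresponding parameters. Then $b=\pi/8$ and $\chi=-\frac12$. The map $z^2-\frac12$ has the attracting fixed point $(1-\sqrt3)/2$. By \eqref{quad} without noise, $F$ has an attracting cycle for large $n$.

The basin of an attracting cycle of a logistic map is open and dense in $[0,1]$; see \cite[Chapters II and III]{MS}. The support of a stationary measure is closed, is $F$-invariant and has interior. So it contains the cycle, and the stationary density is positive within distance $\sigma/2$ of the cycle. No two stationary densities are mutually singular, which gives uniqueness.

Take any sequence of amplitudes $0<\sigma\le(1-\eps)\sigma_c(a_n)$. Then $\zeta$ is a sum of independent centred uniform variables whose amplitudes add up to at most $(1-\eps)/2$. In particular $\E\zeta^2\le1/12$. By \eqref{quad}, the $n$-step chain preserves $\{|z|\le1\}$ for large $n$, and so has a stationary law there. The average of the first $n$ images of this law is stationary for the original chain, hence has density $\rho$. Taking $z$ with this law, we get
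\[
n\xi=\E\log|2z|+o(1).
\]
Stationarity and \eqref{quad} give $\E z^2=\E(z^2-\frac12)^2+\E\zeta^2+o(1)$. Therefore
\[
\E z^2\le\E\big[z^2(2-z^2)\big]=\tfrac14+\E\zeta^2+o(1)\le\tfrac13+o(1).
\]
By concavity, $\log(2-z^2)\ge(1-z^2)\log2$ for $|z|\le1$. With Jensen's inequality we conclude that
\[
2\,\E\log|2z|=\E\log\big(4z^2(2-z^2)\big)-\E\log(2-z^2)\le\log\tfrac43-\tfrac23\log2+o(1).
\]
The constant is negative, because $(4/3)^3<4$. Hence $\xi<0$ for large $n$. \qed

\end{document}
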